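\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\PGL}{\mathbf{PGL}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bmu}{\boldsymbol{\mu}}
\newcommand{\kb}{{\overline{k}}}
\newcommand{\Gb}{\overline{\Gamma}}
\newcommand{\mm}{\mathfrak{m}}

\title[RDPs over nonclosed fields via the grading]
{Rational double points over nonclosed fields via the grading}
\author{Claude}
\date{Autonomous unpublished manuscript}

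\begin{document}

\begin{abstract}
Liedtke and Satriano found the equations and the types of the quotients of the
plane by finite linearly reductive subgroup schemes of $\SL_2$ over a perfect
field. We give a short proof of their theorem. The degrees of the invariants do
not depend on the ground field, and once they are known, the equations follow by
completing squares.
\end{abstract}
\maketitle

\section{Introduction}

The quotient of $\CC^2$ by a finite subgroup of $\SL_2(\CC)$ is a surface in
$\CC^3$, whose equation goes back to Klein \cite{Klein}. Its singularity is a
rational double point (RDP). Hashimoto \cite{Hashimoto} showed that Klein's list
persists over algebraically closed fields of positive characteristic, with finite
linearly reductive group schemes in the role of finite groups.

Over a perfect field $k$ with algebraic closure $\kb$, further types appear
\cite[\S24]{Lipman}. Given an RDP at a $k$-rational point, the group
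$\Gal(\kb/k)$ acts on the dual graph $\Gb$ of the minimal resolution over $\kb$,
which is a Dynkin diagram of type ADE. The orbits are the exceptional curves over
$k$. We call the fixed field of the kernel of this action the \emph{splitting
field}. If the action is trivial, then the RDP is \emph{split} and its
\emph{type} is $\Gb$. Otherwise, its type is the folded diagram, named as follows:
$$
\begin{array}{l|cccc}
\Gb & A_{n-1} & D_{n+2} & E_6 & D_4\\
\mbox{order of the image in }\Aut(\Gb) & 2&2&2& 3\mbox{ or }6\\
\hline
\mbox{type} & B_{\lfloor n/2\rfloor} & C_{n+1} & F_4 & G_2
\end{array}
$$
The purpose of this note is to give an elementary proof of the following result
of Liedtke and Satriano \cite[Theorem 1.1]{LS}.

\begin{Theorem}\label{thm:main}
Let $G\subset\SL_{2,k}$ be a finite linearly reductive subgroup scheme over a
perfect field $k$ of characteristic $p\geq0$. Then $\Aff^2_k/G$ is isomorphic
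over $k$ to one of the following surfaces, and each of them has the indicated type.
\begin{center}
\begin{tabular}{cll}
type & equation & \\
\hline
\multicolumn{3}{l}{split}\\
\hline
$A_{n-1}$ & $XY=Z^n$ & $n\geq1$\\
$D_{n+2}$ & $Y^2-X^2Z=(-Z)^{n+1}$ & $n\geq2$, $p\neq2$\\
$E_6$ & $X^2-4Y^4=Z^3$ & $p\neq2,3$\\
$E_7$ & $X^2+4Y^3=YZ^3$ & $p\neq2,3$\\
$E_8$ & $X^2+Y^3+Z^5=0$ & $p\neq2,3,5$\\
\hline
\multicolumn{3}{l}{non-split}\\
\hline
$B_{\lfloor n/2\rfloor}$ & $dX^2-Y^2=4dZ^n$ & $n\geq3$, $p\neq2$\\
 & $dX^2+XY+Y^2=Z^n$ & $n\geq3$, $p=2$\\
$C_{n+1}$ & $Y^2-X^2Z=4d(-Z)^{n+1}$ & $n\geq2$, $p\neq2$\\
$F_4$ & $X^2-4dY^4=Z^3$ & $p\neq2,3$\\
$G_2$ & $2aZ^2=bX(\Delta X^2-9Y^2)+Y(\Delta X^2-Y^2)$ & $p\neq2,3$\\
 & $Z^2=bX^3+aX^2Y+Y^3$ & $p=3$
\end{tabular}
\end{center}
The parameters and the splitting fields are as follows.
\begin{itemize}
\item In types $B$, $C$, and $F_4$, the polynomial $t^2-d$ (or $t^2+t+d$ if
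$p=2$) is irreducible over $k$. Let $L$ be its splitting field.
\item In type $G_2$, the polynomial $t^3+at+b$ is irreducible over $k$, we have
$a\neq0$, and $\Delta=-4a^3-27b^2$. Let $L$ be its splitting field.
\item The surfaces of type $B_{\lfloor n/2\rfloor}$, $C_{n+1}$, $F_4$, $G_2$ have
splitting field $L$. Over $L$, they are isomorphic to the split surfaces of type
$A_{n-1}$, $D_{n+2}$, $E_6$, $D_4$, respectively.
\end{itemize}
\end{Theorem}

\begin{Remark}\label{rem:misprints}
We have made two small corrections to the statement in \cite{LS}.
\begin{enumerate}
\item The discriminant is misprinted there as $-4a-27b^2$. We have also spelled
out the conditions $a\neq0$ in type $G_2$ and $n\geq3$ in type $B$.
\item In types $C$ and $D$, the table of \cite{LS} has $Z^{n+1}$ where we have
$(-Z)^{n+1}$, whereas the equation for type $C$ below that table has $-Z^{n+1}$.
These conflict: for $k=\RR$ and $d=-1$, the latter equation defines the surface
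tabulated as split. The first sign is the right one for odd $n$ and the second for
even $n$. With any of these signs, the rows $C$ and $D$ together consist of the
surfaces $Y^2-X^2Z=cZ^{n+1}$ with $c\in k^\times$. So the list of surfaces is the
same as in \cite{LS}. Only the labels are affected, and only if $-1$ is not a
square in $k$.
\end{enumerate}
\end{Remark}

\subsection{Descending the degrees}
The proof in \cite{LS} works with the group schemes. It constructs models over
$k$ of the five families, describes their twists by torsors under the normalizers,
computes these normalizers, and then calculates the invariants of every twisted
Galois action. We need none of these steps, and we never determine $G$ over $k$.
All that we carry from $\kb$ to $k$ is the following.

\begin{Proposition}\label{prop:degrees}
Let $G\subset\SL_{2,k}$ be a non-trivial finite linearly reductive subgroup
scheme. Then $k[x,y]^G\cong k[X,Y,Z]/(F)$ as graded $k$-algebras, where $F$ is
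weighted homogeneous and the degrees are given by one of the columns of the
following table, with $n\geq2$.
\begin{equation}\label{eq:degrees}
\begin{array}{c|ccccc}
 & A_{n-1} & D_{n+2} & E_6 & E_7 & E_8\\
\hline
\deg X & n & 2n & 12 & 18 & 30\\
\deg Y & n & 2n+2 & 6 & 12 & 20\\
\deg Z & 2 & 4 & 8 & 8 & 12\\
\deg F & 2n & 4n+4 & 24 & 36 & 60\\
\hline
p & & \neq2 & \neq2,3 & \neq2,3 & \neq2,3,5
\end{array}
\end{equation}
Over $\kb$, the surface $F=0$ is isomorphic to the split surface named at the top
of the column. In particular, the origin is a double point, and it is the only
singular point over $\kb$.
\end{Proposition}

These degrees leave room for very few monomials in $F$. In
Section \ref{sec:equations}, we normalize their coefficients, and in
Section \ref{sec:types}, we read off the types from blow-ups. The only input
about subgroup schemes is the algebraically closed case, which is the starting
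point of \cite{LS} as well. Sections \ref{sec:degrees} and \ref{sec:equations} do
not use that $k$ is perfect, so the list of equations is complete over every field.

\subsection{Realizing the equations}
No row of the table is superfluous. We prove this in the last section, which is
not needed for Theorem \ref{thm:main}.

\begin{Proposition}\label{prop:converse}
Every surface in Theorem \ref{thm:main} is isomorphic to $\Aff^2_k/G$ for some
finite linearly reductive subgroup scheme $G\subset\SL_{2,k}$.
\end{Proposition}

\subsection{Earlier work}
Completing squares and rescaling variables is the standard way to put a double
point into normal form. Over nonclosed fields, it is used by Lipman
\cite[\S24]{Lipman} for local rings and by Koll\'ar \cite[Section 2]{Kollar} for
power series in characteristic zero. Koll\'ar also notes in
\cite[Section 3]{Kollar} that $X^2+Y^2+Z^{2m}=0$ is not a quotient over $\RR$,
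because the origin is its only real point; see also \cite{Bresciani}. The same
observation settles type $A$ below. The blow-ups that we use are classical, see,
for example, \cite[\S4.2]{Reid}. Our contribution is to apply these methods to the
graded ring $k[x,y]^G$, where they give global equations in all characteristics
and make the classification of twisted subgroup schemes unnecessary.

\section{Degrees of the invariants: Proposition \ref{prop:degrees}}\label{sec:degrees}

We first recall the algebraically closed case.

\begin{Theorem}[Klein, Hashimoto]\label{thm:closed}
Let $H\subset\SL_{2,\kb}$ be a non-trivial finite linearly reductive subgroup
scheme. Then $\kb[x,y]^H\cong\kb[X,Y,Z]/(F_0)$ as graded algebras, where $F_0$ is
one of the split equations of Theorem \ref{thm:main}, and the degrees and the
restrictions on $p$ are as in \eqref{eq:degrees}.
\end{Theorem}

\begin{proof}
By \cite[Theorem 3.8]{Hashimoto}, $H$ is conjugate to one of the following: the
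diagonal $\bmu_n$; the binary dihedral group scheme generated by $\bmu_{2n}$ and
$(x,y)\mapsto(y,-x)$, with $p\neq2$; the binary tetrahedral, octahedral, or
icosahedral group, with $p\nmid|H|$. In the first two cases, the invariants
$X,Y,Z$ are
\begin{equation}\label{eq:AD}
x^n,\ y^n,\ xy\qquad\mbox{and}\qquad x^{2n}+y^{2n},\ xy(x^{2n}-y^{2n}),\ x^2y^2,
\end{equation}
with relations $XY=Z^n$ and $Y^2=Z(X^2-4Z^n)$, see the proof of
\cite[Corollary 3.10]{Hashimoto}. Over $\CC$, the invariants in the other three
cases are generated by $(f_{12},f_6,f_8)$, by $(f_6f_{12},f_6^2,f_8)$, and by
$(h_{30},h_{20},h_{12})$, see \cite[Part I, Chapter II]{Klein} or
\cite[Chapter 6]{LW}. Here,
\begin{gather*}
f_6=xy(x^4-y^4),\qquad f_8=x^8+14x^4y^4+y^8,\\
f_{12}=x^{12}-33x^8y^4-33x^4y^8+y^{12},\qquad f_{12}^2+108f_6^4=f_8^3,
\end{gather*}
and $h_{12}=xy(x^{10}+11x^5y^5-y^{10})$, $h_{20}=-(x^{20}+y^{20})+\cdots$, and
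$h_{30}$ are integral forms with $h_{30}^2+h_{20}^3=1728h_{12}^5$.

The same forms generate over $\kb$. Indeed, with $N=|H|$, the group is defined
over $\ZZ[e^{2\pi i/N},1/N]$. Averaging is a projector on the free module of forms
of a given degree, so the invariants over $\CC$ and over $\kb$ have the same
Hilbert series. Over $\kb$, each triple satisfies the same irreducible relation
as over $\CC$. Its last two members are algebraically independent, since they are
non-zero forms and exactly one of them is divisible by $x$. So the triple generates
a subring with the full Hilbert series. In all cases, rescaling $X,Y,Z$ turns the
relation into $F_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:degrees}]
Let $R=k[x,y]^G$, and let $\mm\subset R$ be the ideal generated by the forms of
positive degree in $R$. The invariants are the kernel of a $k$-linear map, so
$R\otimes_k\kb=\kb[x,y]^{G_\kb}$. The group scheme $G_\kb$ is linearly reductive
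\cite[Proposition 2.4]{AOV}, and so Theorem \ref{thm:closed} describes this ring.

Since $\mm/\mm^2$ also commutes with the extension to $\kb$, it has a homogeneous
basis of three elements with degrees as in \eqref{eq:degrees}. Homogeneous lifts
of them give a surjection $k[X,Y,Z]\to R$, whose kernel $I$ has the same Hilbert
series as $(F_0)$. Thus $I$ contains some $F\neq0$ of degree $\deg F_0$. The ideals
$(F)\subseteq I$ have the same Hilbert series, so they are equal.
\end{proof}

\section{Equations of the quotients: Theorem \ref{thm:main}}\label{sec:equations}

If $G$ is trivial, then the quotient is $XY=Z$. Otherwise, let $F$ be as in
Proposition \ref{prop:degrees}. All substitutions below are defined over $k$ and
preserve degrees. A monomial with a fractional exponent is understood to be absent.

\subsection{Types $A$ and $B$}\label{subsec:AB}
If $n=2$, then $X,Y,Z$ span all quadratic forms in $x,y$, so
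$k[x,y]^G=k[x^2,y^2,xy]$ and the equation is $XY=Z^2$. For $n\geq3$, the degrees
force
$$
F\,=\,Q(X,Y)+Z^{n/2}\ell(X,Y)-cZ^n
$$
with $Q$ quadratic and $\ell$ linear. The form $Q$ defines the tangent cone, so
it is a product of two independent linear forms over $\kb$. Hence its polar form
$Q(u+v)-Q(u)-Q(v)$ is nondegenerate, even if $p=2$, and a substitution
$(X,Y)\mapsto(X,Y)+Z^{n/2}v$ with $v\in k^2$ removes $\ell$. After this,
$c\neq0$, because the surface is not singular along the $Z$-axis.

Now $Z$ is a non-zero quadratic form in $x,y$, so it is non-zero at some point
$P\in\{(1,0),(0,1),(1,1)\}$. Rescale $Z$ so that $Z(P)=1$, and divide $F$ by a
constant, so that the equation reads
$$
Q(X,Y)\,=\,Z^n.
$$
Evaluating at $P$ shows that $Q$ takes the value $1$ on $k^2$. After a linear
change of $X,Y$, we thus have $Q=Y^2+sXY+rX^2$.

If $Q$ is reducible over $k$, we take its factors as coordinates and obtain
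$XY=Z^n$. Suppose that $Q$ is irreducible. If $p=2$, then $s\neq0$, and rescaling
$X$ gives $dX^2+XY+Y^2=Z^n$. If $p\neq2$, completing the square gives
$Y^2-dX^2=Z^n$. This is what $dX^2-Y^2=4dZ^n$ becomes under
$(X,Y)\mapsto(2Y,2dX)$.

\subsection{A common first step for the other types}\label{subsec:square}
In the remaining columns of \eqref{eq:degrees}, we have $p\neq2$. One variable $W$
has degree $\frac12\deg F$, and the other two have smaller degree. So $W^2$ is the
only quadratic monomial of degree $\deg F$, and it occurs in $F$ because the origin
is a double point. Completing the square, we arrive at
$$
W^2\,=\,g,
$$
where $g$ is a polynomial in the other two variables. It has \emph{no repeated
factor} over $\kb$, since such a factor would give a curve of singular points.

\subsection{Types $C$ and $D$}\label{subsec:CD}
Here $W=Y$. For $n\geq3$, the degrees force
$$
g\,=\,Z\,(\alpha X^2+\beta XZ^{n/2}+\gamma Z^n).
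$$
For $n=2$, $g$ is a cubic form in $X,Z$. If it is reducible over $k$, then we take
a linear factor as $Z$, and $g$ has the same shape. The irreducible case is treated
in \S\ref{subsec:G2}.

Since $Z^2\nmid g$, we have $\alpha\neq0$, and we can remove $\beta$ by completing
the square in $X$. Then $\gamma\neq0$, since $X^2\nmid g$. Rescaling $Z$ gives
\begin{equation}\label{eq:CD}
Y^2-X^2Z\,=\,c\,(-Z)^{n+1},\qquad c\in k^\times.
\end{equation}
Multiplying $X$ and $Y$ by $\lambda$ replaces $c$ by $c/\lambda^2$. So we may take
$c=1$ or $c=4d$ with $d$ a non-square.

\subsection{Type $G_2$}\label{subsec:G2}
After renaming the variables, the equation is $Z^2=g(X,Y)$ with $g$ an irreducible
and separable cubic form. Let $\theta_0$ be a root of $g(1,t)$ and let
$K=k(\theta_0)$.

\begin{Lemma}\label{lem:cubic}
If $\theta\in K$ has minimal polynomial $t^3+at+b$, then $Z^2=g(X,Y)$ is isomorphic to
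\begin{equation}\label{eq:G2}
Z^2\,=\,Y^3+aX^2Y+bX^3.
\end{equation}
Moreover, there exists such a $\theta$ with $a\neq0$.
\end{Lemma}

\begin{proof}
The four elements $1,\theta,\theta_0,\theta\theta_0$ are linearly dependent over
$k$. As $\theta,\theta_0\notin k$, this says that $\theta_0$ is the image of
$\theta$ under an element of $\PGL_2(k)$. After a linear change of $X,Y$, we thus
have $g(1,\theta)=0$, and so $g=c\,(Y^3+aX^2Y+bX^3)$. Dividing all three variables
by $c$ removes $c$.

The trace form of $K/k$ is nondegenerate of rank three, so it does not vanish on
the plane $\Tr=0$. Choose $\theta$ with $\Tr(\theta)=0$ and $\Tr(\theta^2)\neq0$.
Then $\theta\notin k$, and its minimal polynomial is $t^3+at+b$ with
$-2a=\Tr(\theta^2)\neq0$.
\end{proof}

For $p=3$, equation \eqref{eq:G2} is the one in the table. For $p\neq3$, we use
the identity
$$
bX(\Delta X^2-9Y^2)+Y(\Delta X^2-Y^2)\,=\,-(Y+3bX)^3-4a^3X^2(Y+bX).
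$$
It shows that $(X,Y,Z)\mapsto(X,\,-2aY-3bX,\,2aZ)$ turns the equation in the table
into $8a^3$ times \eqref{eq:G2}.

\subsection{Types $F_4$, $E_6$, $E_7$, and $E_8$}\label{subsec:E}
Here $W=X$, and the degrees allow only two monomials in $g$. Both occur, since $g$
has no repeated factor. Multiplying $(X,Y,Z)$ by
$(\lambda^r,\lambda^s,\lambda^t)$ and dividing the equation by $\lambda^{2r}$
changes their coefficients as follows.
$$
\begin{array}{c|c|cc|cc}
 & g & (r,s,t) & (\alpha,\beta)\mapsto & (r,s,t) & (\alpha,\beta)\mapsto\\
\hline
E_6 & \alpha Y^4+\beta Z^3 & (3,1,2) & (\alpha/\lambda^2,\beta) & (2,1,1) & (\alpha,\beta/\lambda)\\
E_7 & \alpha Y^3+\beta YZ^3 & (2,1,1) & (\alpha/\lambda,\beta) & (3,2,1) & (\alpha,\beta/\lambda)\\
E_8 & \alpha Y^3+\beta Z^5 & (5,3,2) & (\alpha/\lambda,\beta) & (3,2,1) & (\alpha,\beta/\lambda)
\end{array}
$$
For $E_7$ and $E_8$, we can therefore give $\alpha$ and $\beta$ any non-zero
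values. For $E_6$, we can achieve $\beta=1$, and $\alpha=4$ or $\alpha=4d$ with
$d$ a non-square. This completes the list of equations.

\section{Types and splitting fields: Theorem \ref{thm:main}}\label{sec:types}

Let $S$ be a surface from the table, and set $L=k$ in the split rows. Over $L$, it
is isomorphic to the corresponding split surface. In type $B$, this is because $Q$
factors, and in types $C$ and $F_4$, it follows from the rescalings in
\S\ref{subsec:CD} and \S\ref{subsec:E}. In type $G_2$, the cubic in \eqref{eq:G2}
acquires a linear factor over $L$, so \S\ref{subsec:CD} leads to
$Y^2=Z(X^2-cZ^2)$, and $c$ is a square because the cubic splits completely.

Over $\kb$, the split equations are, up to rescaling, the standard equations of
the RDPs of the named types \cite{Artin}. So $\Gb$ is as claimed, and it only
remains to show that \emph{the kernel of the Galois action on $\Gb$ is
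$\Gal(\kb/L)$}. There is nothing to prove for $A_0$, $A_1$, $E_7$, and $E_8$,
since these diagrams have no symmetries.

The minimal resolution of an RDP is obtained by repeatedly blowing up singular
points \cite[Theorem 4.1]{Lipman}. Thus, every irreducible exceptional curve that
appears in this process over $\kb$ is a vertex of $\Gb$.

\subsection{The diagram $D_4$}\label{subsec:D4}
The surfaces of type $D_4$, $C_3$, and $G_2$ can all be written as $Z^2=g(X,Y)$,
where $g$ is a separable cubic form with splitting field $L$. The exceptional curve
of the blow-up of the origin is covered by the charts $Z^2=Xg(1,Y)$ and
$Z^2=Yg(X,1)$. It is the line $\PP^1$ with coordinates $(X:Y)$, and the blow-up
has an $A_1$-point at each of the three zeros of $g$. So $\Gal(\kb/k)$ permutes
the three ends of $\Gb$ as it permutes the zeros of $g$, which proves the claim.

\subsection{The diagrams $A_{n-1}$ and $D_{n+2}$ for $n\geq3$, and $E_6$}
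Here $\Aut(\Gb)$ has order two. Suppose that an automorphism of $S_\kb$
interchanges two vertices. Then so does the non-trivial element of $\Aut(\Gb)$, and
an element of $\Gal(\kb/k)$ acts trivially on $\Gb$ if and only if it fixes these
two vertices. So it suffices to find such a pair with field of definition $L$.

\begin{itemize}
\item For $Q(X,Y)=Z^n$, the first blow-up produces the two lines $Q=0$, whose field
of definition is $L$. They are interchanged by swapping the linear factors of $Q$.

\item For $X^2-cY^4=Z^3$, we have $L=k(\sqrt c)$. The chart
$(X,Y,Z)\mapsto(XY,Y,ZY)$ of the blow-up is $X^2-cY^2=YZ^3$. Blowing up its origin
produces the two lines $X=\pm\sqrt c\,Y$. They are interchanged by $X\mapsto-X$.

\item For \eqref{eq:CD}, we have $L=k(\sqrt c)$. The chart
$(X,Y,Z)\mapsto(XZ,YZ,Z)$ of the blow-up is \eqref{eq:CD} with $n-2$ in place of
$n$. We repeat this until $n=1$ or $n=2$. If $n=1$, the next blow-up produces the
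two lines $Y=\pm\sqrt c\,Z$. If $n=2$, the equation is $Y^2=Z(X^2-cZ^2)$, and
\S\ref{subsec:D4} gives two curves that belong to the zeros $X=\pm\sqrt c\,Z$. In
both cases, they are interchanged by $(X,Y)\mapsto(-X,-Y)$.
\end{itemize}
This completes the proof of Theorem \ref{thm:main}.\qed

\section{Every equation occurs: Proposition \ref{prop:converse}}\label{sec:converse}

Each group scheme below becomes conjugate over $\kb$ to one of those in
Section \ref{sec:degrees}. So it is linearly reductive
\cite[Proposition 2.4]{AOV}, and generators of its invariants can be checked over $\kb$.

\subsection{Types $A$ and $B$}
By \S\ref{subsec:AB}, the equation is $Q(X,Y)=Z^n$, where $Q$ is the norm form of
a quadratic \'etale algebra $K$. Let $G$ be the $n$-torsion of the norm one torus of
$K$, acting on the plane $K\cong k^2$ by multiplication. By \eqref{eq:AD}, the
invariants are generated by the norm $Z$ of $z\in K$ and the two coordinates $X,Y$
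of $z^n$. They satisfy $Q(X,Y)=Z^n$.

\subsection{Types $C$ and $D$}
For $e\in k^\times$, let $G$ be the group scheme of the maps
$(x,y)\mapsto(ux,u^{-1}y)$ with $u^{2n}=1$ and $(x,y)\mapsto(uy,-u^{-1}x)$ with
$u^{2n}=e$. Rescaling $y$ in \eqref{eq:AD} gives the generators
$X=x^{2n}+ey^{2n}$, $Y=xy(x^{2n}-ey^{2n})$, and $Z=x^2y^2$. They satisfy
$Y^2-X^2Z=-4eZ^{n+1}$, and this covers all equations \eqref{eq:CD}.

\subsection{Types $F_4$, $E_6$, $E_7$, and $E_8$}
Let $H\subset\SL_2(\kb)$ be a finite group whose invariants are generated by forms
in $k[x,y]$. It is the Galois group of $\kb(x,y)$ over the field that these forms
generate over $\kb$. So it is stable under $\Gal(\kb/k)$ and descends to $k$.
Klein's forms thus give group schemes with quotients of type $E_7$ and $E_8$, and
by \S\ref{subsec:E} these have the stated equations. Next, substitute $\lambda y$
for $y$, where $\lambda^4=e\in k^\times$. Then $X=f_{12}$, $Y=\lambda^{-1}f_6$, and
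$Z=f_8$ have coefficients in $k$ and satisfy $X^2+108eY^4=Z^3$. This gives types
$E_6$ and $F_4$.

\subsection{Type $G_2$}
Let $\theta_1,\theta_2,\theta_3$ be the roots of $t^3+at+b$. Let
$s_i\in\PGL_2(\kb)$ be the involution that interchanges $\infty$ with $\theta_i$
and the other two roots with each other. The $s_i$ generate a Galois stable Klein
four-group. Its preimage in $\SL_2(\kb)$ is binary dihedral of order $8$ and
descends to some $G$ over $k$. By \S\ref{subsec:square}, the quotient is
$Z^2=g(X,Y)$ for a cubic form $g$.

In the coordinates of \eqref{eq:AD}, the invariant of degree six is
$xy(x^2-y^2)(x^2+y^2)$. So the three linear factors of $g$, viewed as quartics in
$x,y$, are the squares of the quadratic forms that vanish at the fixed points of
$s_1,s_2,s_3$. Hence $\Gal(\kb/k)$ permutes these factors as it permutes the
$\theta_i$. Thus $g$ is irreducible and has a zero over $k(\theta_1)$, and
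Lemma \ref{lem:cubic} identifies the quotient with \eqref{eq:G2}.\qed

\begin{thebibliography}{AOV}

\bibitem[AOV]{AOV} D.~Abramovich, M.~Olsson, A.~Vistoli,
\emph{Tame stacks in positive characteristic},
Ann. Inst. Fourier 58 (2008), 1057--1091.

\bibitem[Ar]{Artin} M.~Artin,
\emph{Coverings of the rational double points in characteristic $p$},
Complex analysis and algebraic geometry, Iwanami Shoten, Tokyo, 1977, 11--22.

\bibitem[Br]{Bresciani} G.~Bresciani,
\emph{The arithmetic of tame quotient singularities in dimension $2$},
arXiv:2211.05669.

\bibitem[Ha]{Hashimoto} M.~Hashimoto,
\emph{Classification of the linearly reductive finite subgroup schemes of $SL_2$},
Acta Math. Vietnam. 40 (2015), 527--534; arXiv:1403.1324.

\bibitem[Kl]{Klein} F.~Klein,
\emph{Vorlesungen \"uber das Ikosaeder und die Aufl\"osung der Gleichungen vom
f\"unften Grade}, Teubner, Leipzig, 1884.

\bibitem[Ko]{Kollar} J.~Koll\'ar,
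\emph{Real algebraic threefolds I. Terminal singularities},
arXiv:alg-geom/9712004.

\bibitem[LW]{LW} G.~Leuschke, R.~Wiegand,
\emph{Cohen--Macaulay representations},
Math. Surveys Monogr. 181, Amer. Math. Soc., 2012.

\bibitem[LS]{LS} C.~Liedtke, M.~Satriano,
\emph{On rational double points over nonclosed fields},
arXiv:2503.19787.

\bibitem[Li]{Lipman} J.~Lipman,
\emph{Rational singularities, with applications to algebraic surfaces and unique
factorization}, Publ. Math. IH\'ES 36 (1969), 195--279.

\bibitem[Re]{Reid} M.~Reid,
\emph{Chapters on algebraic surfaces},
arXiv:alg-geom/9602006.

\end{thebibliography}

\end{document}
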